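\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MT}{Main Theorem}

\numberwithin{equation}{section}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Complex-Time Singularity Without Lattice Trees]{Complex-Time Singularity for Quantum Lattice Systems Without Lattice Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bouch's theorem that the dynamics of a nearest-neighbor quantum spin system in the plane can blow up in finite imaginary time. Earlier arguments build a lattice tree and count the orders in which it can be grown. We use only the semigroup law for a matrix with nonnegative entries, applied along a nested family of grids. We then show that the same estimate proves the blow-up for Bouch's original interaction.
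\end{abstract}

\maketitle

\section{Introduction}

A quantum spin system in a finite region $\Lambda\subset\mathbb{Z}^{d}$, with Hamiltonian $H_{\Lambda}$, evolves an observable $A$ according to
\begin{equation}
 \tau^{\Lambda}_{z}(A)=e^{izH_{\Lambda}}Ae^{-izH_{\Lambda}}\, ,
\end{equation}
and this formula makes sense for every complex $z$. Does the result stay bounded as $\Lambda$ grows? For finite-range interactions in one dimension, Araki \cite{Araki} proved that it does. Bouch \cite{Bouch} proved that in two dimensions it need not: he found a translation-invariant nearest-neighbor interaction of norm one for which the norm diverges at every imaginary $z$ with $|z|>4^{21}$.

Bouch's proof has three parts. A hook-length formula counts the orders in which a rooted tree can be grown. A construction with a tower of exponentials for its length scales gives lattice trees with $n$ edges and at least $n!/C^{n}$ such orders. A case analysis of signs then rules out cancellation among iterated commutators. Tasaki \cite{Tasaki} has streamlined the construction and presented an extension to every $n$. Cao \cite{Cao} applied the same trees to the quantum Ising model, and Shiraishi and Tasaki \cite{ST} applied them to the XY and XYZ models.

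The closest work to ours is a recent paper of Pettinari \cite{Pettinari}. Its subject is weak Gibbsianity, but its estimates readily give the existence of a blow-up, by the simplest route we know of in the literature. Pettinari uses a Hamiltonian which has nonnegative matrix entries and annihilates a product state, so that no signs occur. He replaces Bouch's trees by a fractal spanning tree of the $2^{k}\times 2^{k}$ square. He then bounds the diameter of this tree, derives a recursion for its hook product maximized over all roots, and applies the hook-length formula.

We keep a one-directional version of Pettinari's interaction, and his dyadic squares, and remove the combinatorics. There is no tree, no hook-length formula and no recursion to solve. The only thing counted is the $m!$ orders of $m$ objects. We divide the available time among finer and finer grids and multiply the resulting amplitudes. This gives Bouch's theorem with a smaller constant.

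\begin{MT}
On $\mathbb{Z}^{2}$ there are a translation-invariant nearest-neighbor interaction, all of whose terms have norm $1$, and an observable $A$ at the origin such that, for the squares $\Lambda_{k}=\{-2^{k},\dots,2^{k}\}^{2}$,
\begin{equation}
 \lim_{k\to\infty}\norm{e^{izH_{\Lambda_{k}}}Ae^{-izH_{\Lambda_{k}}}}=\infty
 \qquad\text{whenever } |\im z|>4^{4}\, .
\end{equation}
\end{MT}

The whole proof is in Sections~\ref{system} and~\ref{grids}. At the end of his paper Bouch restates the theorem for his particular interaction. Section~\ref{original} deduces that version too, without any analysis of signs.

\section{The Quantum Spin System}\label{system}

Each site of $\mathbb{Z}^{2}$ carries a copy of $\mathbb{C}^{2}$ with basis $\ket{0},\ket{1}$. Let $X$ exchange the two basis vectors and let $P=\ket{1}\bra{1}$. We write $x\to y$, and call the pair a \textit{bond}, if $y-x$ is $(1,0)$ or $(0,1)$. For a finite set $\Lambda$ containing the origin $o$, put
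\begin{equation}
 H=H_{\Lambda}=\sum_{\substack{x,y\in\Lambda\\ x\to y}}P_{x}X_{y}\, ,\qquad A=X_{o}\, .
\end{equation}
This interaction is translation invariant, and each nearest-neighbor pair carries one self-adjoint term of norm $1$.

For $S\subset\Lambda$, let $\ket{S}$ be the basis vector with $\ket{1}$ on $S$ and $\ket{0}$ elsewhere. The term $P_{x}X_{y}$ flips the spin at $y$ if $x\in S$, and annihilates $\ket{S}$ otherwise. Thus $H\ket{\emptyset}=0$, and $H$ has nonnegative entries in this basis. For $t\geq0$ define
\begin{equation}
 W_{t}(S,T)\coloneqq\bra{T}e^{tH}\ket{S}\, .
\end{equation}
This is nonnegative and nondecreasing in $t$. Keeping one term in the matrix product $e^{tH}e^{sH}$ gives
\begin{equation}\label{semigroup}
 W_{s+t}(S,U)\geq W_{s}(S,T)\,W_{t}(T,U)\, .
\end{equation}

For any self-adjoint $H$ and $A$, real time evolution is a unitary conjugation and $\tau^{\Lambda}_{\bar z}(A)=\tau^{\Lambda}_{z}(A)^{*}$. Hence
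\begin{equation}\label{imaginary}
 \norm{\tau^{\Lambda}_{z}(A)}=\norm{e^{tH}Ae^{-tH}}\, ,\qquad t=|\im z|\, .
\end{equation}
In our system $Ae^{-tH}\ket{\emptyset}=\ket{\{o\}}$, so for every $T\subset\Lambda$,
\begin{equation}\label{reduction}
 \norm{\tau^{\Lambda}_{z}(A)}\geq W_{t}(\{o\},T)\, ,\qquad t=|\im z|\, .
\end{equation}

\section{Nested Grids and the Blow-Up}\label{grids}

We first bound the amplitude for spreading over a distance $r$. A \textit{path} of $\ell\geq0$ steps is a sequence $x_{0}\to x_{1}\to\dots\to x_{\ell}$.

\begin{lemma}\label{spread}
Let $S\subset T\subset\Lambda$ and let $r\geq1$ be an integer. If every site of $T$ can be reached from $S$ by a path in $T$ of at most $r$ steps, then for all $t>0$,
\begin{equation}
 W_{t}(S,T)\geq (t/r)^{|T\setminus S|}\, .
\end{equation}
\end{lemma}

\begin{proof}
Suppose $r=1$ and let $m=|T\setminus S|$. Each of the $m$ new sites can be flipped using a bond from $S$, and this can be done in any order. So $\bra{T}H^{m}\ket{S}\geq m!$, and the $m$th term of the exponential series gives $W_{t}(S,T)\geq t^{m}$.

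In general, let $S_{\ell}$ be the set of sites reached from $S$ by paths in $T$ of at most $\ell$ steps, so that $S_{0}=S$ and $S_{r}=T$. Apply the first case to each pair $S_{\ell-1}\subset S_{\ell}$ with time $t/r$, and multiply using \eqref{semigroup}.
\end{proof}

Now we apply the lemma to grids of mesh $2^{k},\dots,4,2,1$ in the square
\begin{equation}
 Q_{k}\coloneqq\{0,1,\dots,2^{k}-1\}^{2}\, .
\end{equation}

\begin{MT}
Suppose $Q_{k}\subset\Lambda$, and let $N=|Q_{k}|=4^{k}$ and $t=|\im z|>0$. Then
\begin{equation}\label{main}
 \norm{\tau^{\Lambda}_{z}(A)}\geq W_{t}(\{o\},Q_{k})\geq t^{N-1}\,4^{-4N}\, .
\end{equation}
In particular, if $|\im z|>4^{4}$, the norm tends to infinity along any sequence of finite regions that eventually contains each $Q_{k}$.
\end{MT}

\begin{proof}
The first inequality is \eqref{reduction}. For $0\leq j\leq k$ let
\begin{equation}
 G_{j}\coloneqq\{(a,b)\in Q_{k} : 2^{j}\text{ divides } a \text{ or } b\}\, ,
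\end{equation}
and let $G_{k+1}\coloneqq\{o\}$. These sets decrease with $j$, with $G_{0}=Q_{k}$ and $|G_{j}|\leq 2N/2^{j}$.

For $j\leq k$, each site of $G_{j}$ lies on a row or column of $Q_{k}$ contained in $G_{j}$. Walking left along that row, or down that column, we meet $G_{j+1}$ in fewer than $2^{j+1}$ steps. Lemma~\ref{spread}, with $r=2^{j+1}$ and time $t/2^{j+1}$, therefore gives
\begin{equation}
 W_{t/2^{j+1}}(G_{j+1},G_{j})\geq\left(t/4^{j+1}\right)^{|G_{j}\setminus G_{j+1}|}\, .
\end{equation}
The times add up to less than $t$. By \eqref{semigroup} and monotonicity in time, $W_{t}(\{o\},Q_{k})\geq t^{N-1}4^{-E}$, where
\begin{equation}
 E=\sum_{j=0}^{k}(j+1)\,|G_{j}\setminus G_{j+1}|\leq\sum_{j=0}^{k}|G_{j}|\leq 4N\, .
\end{equation}
Here we used that a site of $G_{j}\setminus G_{j+1}$ belongs to the $j+1$ grids $G_{0},\dots,G_{j}$. This proves \eqref{main}, whose right side equals $t^{-1}(t/4^{4})^{N}$.
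\end{proof}

The proof shows where the dimension matters. In the plane, a connected set can come within distance $2^{j}$ of every site while occupying a fraction of order $2^{-j}$ of the sites, and these fractions are summable. On the line there are no such sets.

\section{Bouch's Interaction}\label{original}

Let $Z=1-2P$, so that $X$ and $Z$ are the Pauli matrices $\sigma_{1}$ and $\sigma_{3}$. After the reflection $(a,b)\mapsto(a,-b)$, the example in \cite{Bouch} is
\begin{equation}
 \widetilde H_{\Lambda}=\sum_{\substack{x,y\in\Lambda\\ x\to y}}Z_{x}X_{y}\, ,\qquad A=X_{o}\, .
\end{equation}
Write $\tilde\tau^{\Lambda}_{z}$ for its dynamics. The regions used there are squares containing trees that extend from the origin farther and farther in both positive coordinate directions. They eventually contain each $Q_{k}$, so the following theorem includes Bouch's restated result.

\begin{theorem}
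Suppose $Q_{k}\subset\Lambda$, and let $N=4^{k}$ and $t=|\im z|>0$. Then
\begin{equation}
 \norm{\tilde\tau^{\Lambda}_{z}(A)}\geq(2t)^{N-1}\,4^{-4N}\, .
\end{equation}
In particular, if $|\im z|>128$, the norm tends to infinity along any sequence of finite regions that eventually contains each $Q_{k}$.
\end{theorem}

\begin{proof}
Put $Q=Q_{k}$, $n=N-1$ and $y_{0}=o$. Call a sequence of bonds $x_{1}\to y_{1},\dots,x_{n}\to y_{n}$ in $\Lambda$ a \textit{history} if
\begin{enumerate}
 \item[(a)] $y_{0},\dots,y_{n}$ lists every site of $Q$ exactly once, and
 \item[(b)] $x_{\ell}\in\{y_{0},\dots,y_{\ell-1}\}$ for $1\leq\ell\leq n$.
\end{enumerate}
Let $h$ be the number of histories. Each term of the Hamiltonian $H$ of Section~\ref{system} flips one spin, so $\bra{Q}H^{m}\ket{\{o\}}$ is $0$ for $m<n$ and is $h$ for $m=n$. The second inequality in \eqref{main} holds for all positive times. Dividing it by $t^{n}$ and letting $t\to0$, we obtain
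\begin{equation}\label{count}
 h/n!\geq4^{-4N}\, .
\end{equation}

Next let $\mathcal{C}(B)=[\widetilde H_{\Lambda},B]$, and expand $\mathcal{C}^{n}(A)$ into iterated commutators, one for each sequence of $n$ bonds. Products of Pauli matrices commute or anticommute, so each iterated commutator is a scalar multiple of $B_{n}$, where
\begin{equation}
 B_{\ell}\coloneqq Z_{x_{1}}\cdots Z_{x_{\ell}}\,X_{y_{0}}X_{y_{1}}\cdots X_{y_{\ell}}\, .
\end{equation}
Since $|Q|=n+1$, we have $\bra{Q}B_{n}\ket{\emptyset}=0$ unless (a) holds. Assume (a), and assume (b) for all indices less than $\ell$. Then $B_{\ell-1}$ acts trivially at $y_{\ell}$, and so
\begin{equation}
 [Z_{x_{\ell}}X_{y_{\ell}},B_{\ell-1}]=
 \begin{cases}
  2B_{\ell} & \text{if } x_{\ell}\in\{y_{0},\dots,y_{\ell-1}\},\\
  0 & \text{otherwise.}
 \end{cases}
\end{equation}
Thus only histories contribute, and each contributes $2^{n}\bra{Q}B_{n}\ket{\emptyset}=(-2)^{n}$. That is,
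\begin{equation}\label{coefficient}
 \bra{Q}\mathcal{C}^{n}(A)\ket{\emptyset}=(-2)^{n}h\, .
\end{equation}

Finally, consider $f(w)=\bra{Q}\tilde\tau^{\Lambda}_{w}(A)\ket{\emptyset}$. It is a finite linear combination of functions $e^{i\omega w}$ with $\omega$ real, so it is entire and is bounded on the strip $|\im w|\leq t$. By \eqref{imaginary}, applied to $\widetilde H_{\Lambda}$, we have $|f|\leq\lVert\tilde\tau^{\Lambda}_{z}(A)\rVert$ on both edges of the strip. A bounded analytic function on a closed strip is bounded by its supremum on the edges (the three lines theorem), so the same inequality holds on the circle $|w|=t$. Cauchy's estimate, \eqref{coefficient} and \eqref{count} now give
\begin{equation}
 \norm{\tilde\tau^{\Lambda}_{z}(A)}\geq\frac{t^{n}|f^{(n)}(0)|}{n!}=\frac{(2t)^{n}h}{n!}\geq(2t)^{n}\,4^{-4N}\, .\qedhere
\end{equation}
\end{proof}

\section{Acknowledgements}

The theorem is Bouch's, as is the idea of proving it by growth on many length scales, for which he credits a suggestion of J\'ozsef Beck. The use of a constrained spin flip to avoid signs, and of dyadic squares, appears in Pettinari's paper \cite{Pettinari}. Our Hamiltonian is a two-dimensional quantum version of the East model of J\"ackle and Eisinger \cite{JE}. The parallel between operator growth and the spreading of one defect in such models is developed by Cao \cite{CaoQuench}. In Section~\ref{original}, keeping only the commutators that enlarge the support and passing from Taylor coefficients to imaginary time are familiar devices; compare \cite[Appendix A]{ST} and \cite{Cao}. Our contribution is the replacement of trees and their growth orders by Lemma~\ref{spread} and the grids $G_{j}$.

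\end{document}
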